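\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of localized modulating pulses]{Nonexistence of localized traveling modulating pulses for a nonlinear wave equation in generic periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling modulating pulses of the cubic wave equation with periodic coefficients are known to exist on large finite domains and with small tails. We prove that in a generic medium the tails cannot be removed. For a residual set of periodic coefficients of class $C^m$, $0\le m\le\infty$, every solution that stays exponentially localized around a point moving with constant speed $|c|<1$ is independent of time. The amplitude and the time dependence are arbitrary, so the result excludes quasi-periodic traveling pulses as well as standing breathers. The nonlinearity remains exactly cubic, and no non-resonance condition is needed. The proof combines an entropy bound for localized solutions with thin layers in the medium that imitate polynomial nonlinearities of high degree.
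\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cubic wave equation
\begin{equation}\label{model}
\partial_t^2u-\partial_x^2u+\rho(x)u=r(x)u^3,\qquad x,t\in\RR,
\end{equation}
with bounded, real, $2\pi$-periodic coefficients and $\inf\rho>0$. We call $(\rho,r)$ the \emph{medium}. The sign of $r$ is unrestricted, so focusing and defocusing media are both included. A solution is a continuous real function that satisfies \eqref{model} in the sense of distributions. A solution on $\RR^2$ is \emph{localized} if
\begin{equation}\label{loc}
|u(x,t)|\le Me^{-a|x-ct|}\quad\text{for all }(x,t)\in\RR^2
\end{equation}
with some $M,a>0$ and $c\in(-1,1)$. Our aim is to show that in a generic medium all localized solutions are static.

The envelope of a small wave packet, built on a Bloch mode with wave number $l_0$, is governed by a nonlinear Schr\"odinger (NLS) equation \cite{BSTU}. The NLS solitons suggest that \eqref{model} has \emph{traveling modulating pulses}
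\begin{equation}\label{pulse}
u(x,t)=v(x-ct,\;l_0x-\omega t,\;x),
\end{equation}
where $c\in(-1,1)$ is the group velocity and $v$ decays exponentially in its first argument and is $2\pi$-periodic in the other two. Such a pulse would carry a signal through the medium for all time without loss.

\begin{remark}
Dohnal, Pelinovsky and Schneider \cite{DPS} constructed solutions of the form \eqref{pulse} for even coefficients, under non-degeneracy and non-resonance conditions and an assumption on the linearized flow. Their solutions are defined for $|x-ct|\le\veps^{-(2N+1)}$ and agree with an exponentially decaying pulse of size $\veps$ up to tails of size $O(\veps^{2N})$. Related constructions are in \cite{GS01,GS08,LBCCS,LPS}. The tails are expected to be unavoidable, because the spatial dynamics formulation has infinitely many neutral directions \cite{DPS,LPS}. This dimension count does not show that any of these directions is actually excited.
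\end{remark}

\begin{remark}
In homogeneous media, nonexistence of breathers is known in several perturbative regimes: near the sine-Gordon family \cite{BMW,De}, for small odd solutions \cite{KMM}, and for small breathers with generic analytic odd nonlinearities \cite{GGSZ}. See also \cite{SK,KM}. The underlying mechanism is resonance with the continuous spectrum, as in \cite{Si,SW}. We know of no earlier theorem that excludes the pulses \eqref{pulse} in periodic media, even at small amplitude.
\end{remark}

\begin{remark}
Standing breathers exist in the tailored media of \cite{BCLS,HR19,HOR}. There a non-smooth coefficient multiplies $\partial_t^2u$ and keeps the spectral gaps open at high frequencies. Those equations are not of the form \eqref{model}.
\end{remark}

Let $\Gamma$ be either the group of maps $x\mapsto x+2\pi n$ or the group of maps $x\mapsto\pm x+2\pi n$, $n\in\ZZ$. The second choice gives the even media of \cite{DPS}. Let $C^m_\Gamma$ be the space of real $\Gamma$-invariant functions of class $C^m$. A set is \emph{residual} if it contains a countable intersection of dense open sets. Our main result is the following.

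\begin{theo}\label{thm1}
Let $m\in\{0,1,2,\dots,\infty\}$.
\begin{itemize}
\item[(i)] For all media in a residual subset of $\{(\rho,r)\in C^m_\Gamma\times C^m_\Gamma:\rho>0\}$, every localized solution of \eqref{model} is independent of $t$.
\item[(ii)] Let $\rho$ and $r_*$ be bounded, $\Gamma$-invariant, and real analytic outside a discrete subset of $\RR$, with $\inf\rho>0$. Then the same conclusion holds for the medium $(\rho,r_*+g)$, for all $g$ in a residual subset of $C^m_\Gamma$.
\end{itemize}
In particular, in these media every localized solution with $c\ne0$ vanishes. They support no traveling modulating pulse and no exponentially localized breather, of any amplitude or frequency.
\end{theo}

\begin{remark}
Part (ii) includes layered media, where $\rho$ and $r_*$ are step functions, and arbitrarily weak modulations of $\rho=1$, $r=\pm1$. Static solutions do occur, an example being $\sqrt2\operatorname{sech}x$ for $\rho=r=1$. If $r\le0$ they are zero, as one sees on multiplying \eqref{model} by $u$ and integrating.
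\end{remark}

The next theorem bounds the tails from below. It also shows that no solution can converge to a moving pulse by shedding radiation.

\begin{theo}\label{thm2}
Let the medium satisfy the conclusion of Theorem \ref{thm1}. Let $M,a,\delta>0$ and $0<c_1\le c_2<1$.
\begin{itemize}
\item[(i)] There is $T\ge1/\delta$ with the following property. If $c_1\le|c|\le c_2$ and $u$ is a solution on $[-T,T]^2$ with $|u|\le Me^{-a|x-ct|}+T^{-1}$, then $|u|\le\delta$ on $[-1/\delta,1/\delta]^2$.
\item[(ii)] Let $0<|c|<1$ and let $u$ be a solution for $t\ge0$ with $|u(ct+\xi,t)|\le Me^{-a|\xi|}+o(1)$ as $t\to\infty$, locally uniformly in $\xi$. Then $u(ct+\xi,t)\to0$ locally uniformly in $\xi$.
\end{itemize}
\end{theo}

\begin{remark}
The exponential decay in \eqref{loc} is essential to our proof, and we make no claim about pulses that merely have finite energy. The theorems do not decide the question for a prescribed medium, and they give no rate for $T$.
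\end{remark}

We now outline the proof. A Sard--Smale argument meets two obstacles. First, the pulses \eqref{pulse} are quasi-periodic in the moving frame, so small divisors prevent a Fredholm reduction. Second, localized solutions are analytic in $t$. A change of $r$ therefore produces only exponentially small radiation at high frequencies, however rough the change is.

We replace the Fredholm reduction by counting. Consider the localized solutions of all media within $\eta=e^{-Y}$ of a given one. Up to an error $\eta^{3/4}$, there are at most $\exp(Y^{1.03})$ of them on a time interval of length $Y^{1.005}$.

To deal with the second obstacle, we give $r$ a weak singularity at a point $x_0$. Perturbations of $r$ in a thin layer next to $x_0$ then act on all localized solutions like point nonlinearities $\delta(x-x_0)u^{2j+3}$. Combining them, we imitate $D=Y^{1/30}$ narrow bump functions of $u$. If all the resulting media had localized solutions, the count would give two different media with almost the same solution. The difference of their effective nonlinearities would emit a signal that varies on the time scale $1/D$. Nothing else in the equation can cancel this signal, which contradicts localization.

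Several ingredients adapt known ideas. Analyticity in time of non-radiating solutions is in the spirit of \cite{HR03,JL}. Determining functionals and covering arguments come from dissipative dynamics \cite{FP,MP}. Shifting the quasi-momentum into the complex plane is standard in Floquet theory \cite{Ku}. Lemma \ref{volterra} is a relative of the log-H\"older bound of \cite{CS}. The layers are a quantitative form of the generation of new forces by Lie brackets in control theory \cite{AS}. The proofs below use only classical results.

\medskip
{\bf Organization of the paper.} Section \ref{s2} gives basic properties of localized solutions. Section \ref{s3} treats the linearized problem, and Section \ref{s4} contains the entropy bound. The layers are constructed in Section \ref{s5}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s6} and \ref{s7}.

\section{Localized solutions}\label{s2}

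We write $\xi=x-ct$, $\Box=\partial_t^2-\partial_x^2$, $L=\Box+\rho$ and $\nabla=(\partial_x,\partial_t)$, and we assume $a\le1$. All right-hand sides below are locally bounded, measurable in $x$ and continuous in $t$. If $w\in C^1$ and $\Box w=F$, mollification gives
\begin{equation}\label{char}
\Big[(\partial_tw\mp\partial_xw)(x\pm s,t+s)\Big]_{s=0}^{s=S}=\int_0^SF(x\pm s,t+s)\,ds .
\end{equation}
A point divides each characteristic through it into two half-lines. Along one of them, which we call \emph{outgoing}, $|\xi|$ grows at a rate of at least $1-|c|$.

We also use \eqref{model} as an evolution equation in $x$. By d'Alembert's formula and Gronwall's inequality, two solutions that agree on a vertical strip agree everywhere.

\subsection{Analyticity in time}

\begin{lemma}\label{analytic}
A localized solution $u$ is of class $C^1$. The functions $u$ and $\nabla u$ extend holomorphically in $t$ to a strip $|\operatorname{Im}t|<\nu$, where
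\[
|u|+|\nabla u|\le Ce^{-a|x-c\operatorname{Re}t|}.
\]
The constants $\nu,C>0$ depend only on $M$, $a$ and upper bounds for $(1-|c|)^{-1}$, $\|\rho\|_\infty$ and $\|r\|_\infty$.
\end{lemma}

\begin{proof}
Put $F=ru^3-\rho u$. Mollifications of $u$ decay along characteristics, together with their derivatives. Apply \eqref{char} to them with $S=\infty$ and $S=-\infty$, and remove the mollifier. This gives
\[
(\partial_tu\mp\partial_xu)(x,t)=-\int_0^\infty F(x\pm s,t+s)\,ds=\int_{-\infty}^0F(x\pm s,t+s)\,ds .
\]
The integrals are continuous in $(x,t)$, so $u\in C^1$.

Let $\mathcal B$ be the Banach space of continuous complex functions on $\RR^2$ with the norm $\sup e^{a|\xi|}|\cdot|$. Use the outgoing integrals where $|\xi|\ge1$, and interpolate continuously between the two formulas where $|\xi|\le1$. This defines continuous cubic polynomial maps $\mathcal J_t,\mathcal J_x:\mathcal B\to\mathcal B$ with $\partial_tu=\mathcal J_t(u)$ and $\partial_xu=\mathcal J_x(u)$.

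The same identities, with the same maps, hold for each translate $U(\tau)=u(\cdot,\cdot+\tau)$. Hence $U$ is locally Lipschitz with values in $\mathcal B$ and solves $U'=\mathcal J_t(U)$. By Picard's theorem it extends holomorphically to a disc $|\tau|<\nu$, with $\|U(\tau)\|\le2M$. Applying $\mathcal J_t$ and $\mathcal J_x$ gives the assertion for $\nabla u$.
\end{proof}

\subsection{Countably many types}

We need a point at which the value of $|u|$ is not repeated at the equivalent points of the same characteristic.

\begin{lemma}\label{point}
Let the medium be $\Gamma$-invariant and let $u$ be a localized solution that depends on $t$. Then on a dense open subset of $\RR^2$ we have $u\,\partial_tu\ne0$ and
\[
|u(\gamma x,t+\gamma x-x)|\ne|u(x,t)|\quad\text{for all }\gamma\in\Gamma\setminus\{\mathrm{id}\}.
\]
\end{lemma}

\begin{proof}
Suppose $u\,\partial_tu$ vanishes on a rectangle. By analyticity, $\partial_tu=0$ on a vertical strip. Then $u$ agrees with all its time translates on this strip, hence everywhere, contrary to the assumption. So $\{u\,\partial_tu\ne0\}$ is open and dense.

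By \eqref{loc}, the closed sets $Z_\gamma=\{|u(\gamma x,t+\gamma x-x)|=|u(x,t)|\}$ form a locally finite family in $\{u\ne0\}$. It remains to show that $Z_\gamma$ has empty interior for $\gamma\ne\mathrm{id}$. Otherwise, by analyticity,
\begin{equation}\label{repeat}
u(x,t)=\pm u(\gamma x,t+\gamma x-x)
\end{equation}
on a vertical strip, with a fixed sign.

If $\gamma x=x+2\pi n$, both sides of \eqref{repeat} are solutions, so \eqref{repeat} holds everywhere. Iterating it and using \eqref{loc} gives $u=0$, a contradiction.

If $\gamma x=2\pi n-x$, then $\tilde u(x,t)=u(\gamma x,t)$ is a solution, and $u(x,t)=\pm\tilde u(x,t+2\pi n-2x)$ on the strip. Comparing the equations for $u$ and $\tilde u$ gives $(\partial_t-\partial_x)\partial_t\tilde u=0$ there. Thus
\[
0=\Box\partial_t\tilde u=\partial_t(r\tilde u^3-\rho\tilde u).
\]
The polynomial $y\mapsto r(x)y^3-\rho(x)y$ is nonconstant. Therefore $\tilde u(x,\cdot)$ is constant for almost every $x$ in an interval, which contradicts the first paragraph.
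\end{proof}

A \emph{type} is a tuple $(M,a,I,x_0,\tau_0,J)$ of the following kind. The numbers $M\ge1$, $a,\tau_0\in(0,1]$ and $x_0\in(0,\pi)$ are rational. The set $J\subset(0,\infty)$ is a nondegenerate compact interval with rational endpoints. The set $I$ is either $\{0\}$ or a compact interval in $(-1,1)\setminus\{0\}$ with rational endpoints. A solution $u$ has this type if \eqref{loc} holds with some $c\in I$ and
\begin{align}
&J\subset u(x_0,[-\tau_0,\tau_0]),\qquad|\partial_tu(x_0,t)|\ge\tau_0\quad\text{for }|t|\le\tau_0,\label{type1}\\
&|u(\gamma x_0,t+\gamma x_0-x_0)|\notin\operatorname{int}J\quad\text{for }|t|\le\tau_0,\ \gamma\ne\mathrm{id}.\label{type2}
\end{align}

\begin{lemma}\label{types}
{\rm(a)} If a $\Gamma$-invariant medium has a localized solution that depends on $t$, then it has a solution of some type. The point $x_0$ can be chosen outside any given discrete set.

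{\rm(b)} The set of media that have a solution of a given type is closed under uniform convergence.
\end{lemma}

\begin{proof}
(a) Take $(x_0,t_0)$ in the set of Lemma \ref{point}, with $x_0\in(0,\pi)$ rational. After a time translation and a change of sign we have $t_0=0$ and $u(x_0,0)>0$. The numbers $|u(\gamma x_0,\gamma x_0-x_0)|$, $\gamma\ne\mathrm{id}$, differ from $u(x_0,0)$ and accumulate only at $0$. Since $u$ is uniformly Lipschitz, it suffices to choose $\tau_0$ small and then a small interval $J$ around $u(x_0,0)$.

(b) By Lemma \ref{analytic}, a sequence of such solutions has a locally uniformly convergent subsequence along which $\partial_tu(x_0,\cdot)$ and the speeds also converge. All conditions pass to the limit.
\end{proof}

\section{Linearized problem}\label{s3}

In this section $\rho$, $a$ and $I$ are fixed, and all constants are uniform in $c\in I$.

\subsection{Inverting $L$ on localized functions}

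Linear waves whose group velocity equals $c$ never leave the pulse. The first lemma shows that they do no harm if $w$ is known in advance to be localized.

\begin{lemma}\label{division}
For every $\beta\in(0,1)$ there is $C$ such that the following holds. Let $w\in C^1(\RR^2)$ vanish for large $|t|$, and let $e^{a|\xi|}(|w|+|Lw|)$ be bounded. Then, for all $t$,
\[
\|e^{a|\xi|/2}w\|_{L^2(\RR\times[t-1,t+1])}\le C\int_\RR e^{-|t-s|^\beta}\sup_x\big(e^{a|x-cs|}|Lw(x,s)|\big)\,ds .
\]
\end{lemma}

\begin{proof}
We estimate $w$ for $\xi\ge0$ using weights $e^{b\xi}$ with $b\in(a/2,3a/4)$. The region $\xi\le0$ is treated in the same way with $-b$.

Under the Fourier transform in $t$ and the Bloch transform in $x$, the operator $e^{b\xi}Le^{-b\xi}$ becomes
\[
P_b(\omega,l)=-(\partial_x+\ii l-b)^2+\rho-(\omega-\ii bc)^2\quad\text{on }L^2(\RR/2\pi\ZZ),
\]
with $\omega\in\RR$ and $l\in[0,1]$. Without the term $\rho$, its eigenvalues are
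\[
\big(n+l-\omega+\ii b(1+c)\big)\big(n+l+\omega+\ii b(1-c)\big),\qquad n\in\ZZ .
\]
Their moduli are at least $b(1-|c|)|\omega|$. Hence $\|P_b(\omega,l)^{-1}\|\le C/|\omega|$ for large $|\omega|$.

Let $\mathcal T$ be the translation of $(x,t)$ by $(2\pi,2\pi/c)$ if $c\ne0$, and by $(0,2\pi)$ if $c=0$. It commutes with $L$ and with functions of $\xi$. After the transforms it is multiplication by $e^{2\pi\ii\vartheta}$, where $\vartheta=l+\omega/c$ or $\vartheta=\omega$, respectively, modulo $1$.

We claim that for fixed $c$ and $\vartheta$, and for all but countably many $b$, the operator $P_b(\omega,l)$ is invertible at every $(\omega,l)$ with this value of $\vartheta$. Let $\Delta(\lambda)$ be the trace of the monodromy matrix of $-y''+\rho y=\lambda y$. It is entire, and $|\Delta(\zeta^2)|\le Ce^{2\pi|\zeta|}$. By Floquet theory \cite{Ea}, $P_b(\omega,l)$ fails to be invertible exactly when
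\[
\Delta(\zeta^2)=2\cos2\pi(l+\ii b),\qquad\zeta=\omega-\ii bc .
\]
If $c=0$, there are countably many admissible $\omega$, and each excludes at most one $b>0$. If $c\ne0$, the condition reads $\Delta(\zeta^2)=2\cos2\pi(\vartheta-\zeta/c)$. On the imaginary axis the right side grows like $e^{2\pi|\zeta|/|c|}$, so the two entire functions differ. There are thus countably many roots $\zeta$, and each determines $b$. This proves the claim.

Non-invertibility is confined to a compact set of $(\omega,l)$. So a value of $b$ that works for $(c,\vartheta)$ also works, with uniform bounds, for nearby pairs with $c\in I$. Fix $\beta'\in(\beta,1)$. By compactness, $I$ is covered by finitely many intervals, on each of which we have numbers $b_j$ and a finite partition of unity $\chi_j$ on $\RR/\ZZ$ such that
\[
|\chi_j^{(n)}|\le C^{n+1}(n!)^{1/\beta'},\qquad
\|P_{b_j}(\omega,l)^{-1}\|\le\frac{C}{1+|\omega|}\quad\text{if }\vartheta\in\operatorname{supp}\chi_j .
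\]
By a Neumann series, the second bound persists in a complex disc of fixed radius around $\omega$. Let $m_j(\omega)$ be the operator on $L^2(\RR)$ with Bloch fibers $\chi_j(\vartheta)P_{b_j}(\omega,l)^{-1}$. Cauchy's estimates give
\[
\|\partial_\omega^nm_j(\omega)\|\le C^{n+1}(n!)^{1/\beta'}(1+|\omega|)^{-1}.
\]
For $G\in L^2(\RR)$ let $M_jG$ be the inverse Fourier transform of $\omega\mapsto m_j(\omega)G$. By Plancherel's theorem, $\|t^nM_jG\|_{L^2(\RR^2)}\le C^{n+1}(n!)^{1/\beta'}\|G\|$. Optimizing in $n$ gives
\begin{equation}\label{kernel}
\|M_jG\|_{L^2(\RR\times[t-1,t+1])}\le Ce^{-|t|^\beta}\|G\|_{L^2}.
\end{equation}

Let $\Pi_j$ be the multiplier $\chi_j(\vartheta)$. It is an absolutely convergent series in the powers of $\mathcal T$, so it commutes with functions of $\xi$, and $\sum_j\Pi_j=1$. Since $e^{b_j\xi}w\in L^2(\RR^2)$,
\[
e^{b_j\xi}\Pi_jw=\Pi_j(e^{b_j\xi}w)=\int_\RR\big(M_j[(e^{b_j\xi}Lw)(\cdot,s)]\big)(\cdot,\cdot-s)\,ds .
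\]
For $\xi\ge0$ we have $e^{a\xi/2}|w|\le\sum_j|e^{b_j\xi}\Pi_jw|$. The assertion now follows from \eqref{kernel} and $b_j<3a/4$.
\end{proof}

\subsection{Few directions grow fast}

\begin{lemma}\label{volterra}
Let $\mathcal H$ be a real separable Hilbert space, and let $(\cA g)(t)=\int_0^tA(t,s)g(s)\,ds$ be a Hilbert--Schmidt operator on $L^2([0,T],\mathcal H)$. For each $y\ge1$ there are orthonormal $e_1,\dots,e_d$, with $d\le\|\cA\|_\HS^2/y$, such that for all $g$
\[
\|g\|\le2e^y\|(1-\cA)g\|+2\Big(\sum_j\langle g,e_j\rangle^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Compress $\cA$ to the step functions on a fine partition with values in a large finite-dimensional subspace of $\mathcal H$, and delete the diagonal blocks. This gives a strictly lower triangular matrix $\cA'$ with $\|\cA'\|_\HS\le\|\cA\|_\HS$ and $\|\cA-\cA'\|\le e^{-y}/2$.

The singular values $s_i$ of the matrix $1-\cA'$ satisfy $\prod s_i=1$ and $\sum(s_i^2-1)=\|\cA'\|_\HS^2$. Hence
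\[
\sum_i(s_i^2-1-2\log s_i)=\|\cA'\|_\HS^2 .
\]
All terms are nonnegative, and those with $s_i<e^{-y}$ exceed $y$. Let $e_j$ be the right singular vectors of the latter. Then $\|g\|\le e^y\|(1-\cA')g\|+(\sum\langle g,e_j\rangle^2)^{1/2}$. Replacing $\cA'$ by $\cA$ costs at most $\|g\|/2$.
\end{proof}

\subsection{Determining functionals}

On a time interval of length $K$, only $O(K^{0.02})$ numbers are needed to control a localized solution of the linearized equation. From now on, $\beta=0.99$.

\begin{prop}\label{linear}
For every $C_0$ there are $C$ and $K_0$ with the following property. Let $K\ge K_0$, $t_0\in\RR$ and $\Sigma=\RR\times[t_0-K,t_0+K]$, and let $|V|\le C_0e^{-2a|\xi|}$ on $\Sigma$. Then there are at most $CK^{0.02}$ linear functionals $\ell_j$ on $C_b(\Sigma)$, of norm at most $1$, such that every $w\in C^1(\Sigma)$ with
\[
Lw=Vw+f,\qquad|f|\le Ae^{-a|\xi|},\qquad|w|+|\nabla w|\le Be^{-a|\xi|}
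\]
satisfies
\begin{equation}\label{linest}
|w|+|\nabla w|\le CE\,e^{6|t-t_0|^\beta-a|\xi|/12}\quad\text{for }|t-t_0|\le K/4,
\end{equation}
where $E=A+\max_j|\ell_j(w)|+Be^{-K^{0.999}}$.
\end{prop}

\begin{proof}
Translating by $(ct_0,t_0)$ replaces $\rho$ by a translate and does not affect any constant. So let $t_0=0$. Put $N=\|(w,\partial_tw)(0)\|_{H^1\times L^2}$ and $E_1=E+N$.

\emph{Step 1: subexponential growth.} Let $H=-\partial_x^2+\rho$. Since $\inf\rho>0$, the operators $S(t)=H^{-1/2}\sin(tH^{1/2})$ are uniformly bounded from $L^2$ to $H^1$. Fix $T\in[1,K]$, and put $\mu=T^{\beta-1}$ and $g=e^{-\mu t-a|\xi|}w$. Duhamel's formula on $[0,T]$ reads $(1-\cA)g=g^0$, where $\|g^0\|_{L^2}\le CT^{3/2}E_1$ and $\cA$ has the kernel
\[
e^{-\mu(t-s)}\,e^{-a|x-ct|}\,S(t-s)\,V(\cdot,s)\,e^{a|x-cs|}.
\]
Multiplication by $e^{-a|x-ct|}$ is Hilbert--Schmidt from $H^1(\RR)$ to $L^2(\RR)$, uniformly in $t$. Thus $\|\cA\|_\HS^2\le CT/\mu=CT^{2-\beta}$.

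Lemma \ref{volterra} with $y=T^\beta$ gives at most $CT^{0.02}$ vectors $e_j$. We include the functionals $w\mapsto\langle g,e_j\rangle/(C\sqrt T)$, which have norm at most $1$, among the $\ell_j$. Then
\[
\|e^{-a|\xi|}w\|_{L^2(\RR\times[0,T])}\le CT^{3/2}e^{2T^\beta}E_1 .
\]
By the energy inequality, $\|(w,\partial_tw)(t)\|_{H^1\times L^2}\le CT^2e^{2T^\beta}E_1$ on $[0,T]$.

Do this for all $T=2^{-n}K\ge1$ and for both directions of time. This uses at most $CK^{0.02}$ functionals and gives
\begin{equation}\label{growth}
\|(w,\partial_tw)(t)\|_{H^1\times L^2}\le CE_1e^{5|t|^\beta},\qquad|t|\le K .
\end{equation}
Consequently, on unit squares at time $t$, the $C^{1/2}$ norm of $w$ in $(x,t)$ is at most $CE_1e^{5|t|^\beta}$.

\emph{Step 2: localization.} Let $\chi(t)$ be a cutoff that equals $1$ for $|t|\le K-1$ and is supported in $|t|<K$, with derivatives bounded independently of $K$. By \eqref{growth},
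\[
e^{a|\xi|}|L(\chi w)|\le CE_1e^{5|t|^\beta}+CB\,\mathbf 1_{\{K-1\le|t|\le K\}}.
\]
Lemma \ref{division}, with the exponent $0.9999$, gives
\[
\|e^{a|\xi|/2}w\|_{L^2(\RR\times[t-1,t+1])}\le CE_1e^{5|t|^\beta}\quad\text{for }|t|\le K/2 .
\]
On unit squares, $\|w\|_\infty\le C\|w\|_{L^2}^{1/3}\|w\|_{C^{1/2}}^{2/3}$. Therefore
\begin{equation}\label{decay}
|w|\le CE_1e^{5|t|^\beta-a|\xi|/6},\qquad|t|\le K/2 .
\end{equation}

\emph{Step 3: eliminating $N$.} Let
\[
\|w\|_*=\sup_{|t|\le K/2}e^{-6|t|^\beta+a|\xi|/12}|w| .
\]
From a point with $|t|\le K/4$, integrate $\Box w=(V-\rho)w+f$ along both outgoing half-lines for a time $K/4$. At the far ends, $|\nabla w|\le Be^{-a|\xi|-a(1-|c|)K/4}$, where $\xi$ refers to the starting point. So \eqref{char} gives
\begin{equation}\label{grad}
|w|+|\nabla w|\le C(\|w\|_*+E)e^{6|t|^\beta-a|\xi|/12},\qquad|t|\le K/4 .
\end{equation}
In particular, $N\le C(\|w\|_*+E)$.

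Let $\delta>0$. By \eqref{decay}, the expression defining $\|w\|_*$ is at most $\delta E_1$ outside a box $|t|,|\xi|\le R_\delta$. Inside the box we use the $C^{1/2}$ bound and a fine grid, whose size depends on $\delta$ but not on $K$. Including the evaluations at the grid points among the $\ell_j$, we get $\|w\|_*\le\delta E_1+C_\delta E$. For a fixed small $\delta$ it follows that $N+\|w\|_*\le CE$. Now \eqref{grad} gives \eqref{linest}.
\end{proof}

\section{Counting localized solutions}\label{s4}

Put $K(y)=y^{1.005}$. For large $y$,
\begin{equation}\label{Ky}
K(y)^{0.99}=o(y),\qquad K(y)^{0.999}\ge2y .
\end{equation}

\begin{prop}\label{entropy}
Fix $\rho,M,a,I$ and $R>0$. For all sufficiently large $Y$ the following holds, with $\eta=e^{-Y}$ and $K=K(Y)$. Let $\|r_0\|_\infty\le R$. Let $(u_s)$ be a family of solutions in media $(\rho,r_s)$ with $\|r_s-r_0\|_\infty\le\eta$, satisfying \eqref{loc} with speeds $c_s\in I$. Then the indices can be divided into at most $\exp(Y^{1.03})$ cells such that, within each cell,
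\[
|c_s-c_{s'}|\le1/K,\qquad|u_s-u_{s'}|\le\eta^{3/4}\quad\text{for }|t|\le K .
\]
\end{prop}

\begin{proof}
Let $y_*$ be a large constant, independent of $Y$. Put $y_i=(2/3)^iY/2$ for $0\le i\le n$, where $n$ is the last index with $y_n\ge y_*$. Let $K_1=K+\sum_iK(y_i)\le CK$.

First divide the speeds into intervals of length $1/K_1$. Within one class and for $|t|\le K_1$, Lemma \ref{analytic} gives $|u_s|+|\nabla u_s|\le Ce^{-a|\xi|}$, where $\xi$ may be defined by any speed of the class. Next record the values of $u_s$, with a fixed precision, on a grid of $O(K_1)$ points. This gives at most $e^{CK}$ cells whose diameter, in the supremum norm on $|t|\le K_1$, is at most $e^{-y_n}$.

Now let $y=y_i$, and suppose that a cell has diameter at most $e^{-y}$ on $|t|\le T+K(y)$, where $K\le T\le K_1-K(y)$. Choose a member $u^0$ of the cell, define $\xi$ by its speed, and put $V=3r_0(u^0)^2$. Since $\eta\le e^{-2y}$, the difference $w$ of any two members satisfies
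\[
Lw=Vw+f,\qquad|f|\le Ce^{-2y}e^{-a|\xi|}\quad\text{for }|t|\le T+K(y).
\]
Cover $[-T,T]$ by at most $CK/K(y)$ intervals $|t-t_0|\le K(y)/4$ with $|t_0|\le T$. Apply Proposition \ref{linear} at each $t_0$, with $K(y)$ in place of $K$. The numbers $\ell_j(u_s-u^0)$ lie in $[-e^{-y},e^{-y}]$. Subdivide the cell by recording all of them with precision $e^{-2y}$. The logarithm of the number of pieces is at most
\[
C\frac{K}{K(y)}\,K(y)^{0.02}\,y\le CK\,K(y)^{0.02}.
\]
By \eqref{linest} and \eqref{Ky}, each piece has diameter at most $Ce^{-2y+6K(y)^\beta}\le e^{-3y/2}$ on $|t|\le T$, provided $y_*$ is large.

Perform this step for $i=n,n-1,\dots,0$. The final cells have diameter at most $e^{-3Y/4}$ on $|t|\le K$. The logarithm of their number is at most
\[
CK+CK\sum_iK(y_i)^{0.02}\le CK^{1.02}=CY^{1.0251}.\qedhere
\]
\end{proof}

\section{Thin layers}\label{s5}

In this section the origin is placed at a point near which $\rho$ and $r_*$ are analytic. Fix $m\in\NN_0$, $\veps\in(0,1]$ and $\nu,C_1>0$. For $k\in\NN$ put
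\begin{equation}\label{layer}
p=k+1,\qquad\sigma=m+3+\frac1p,\qquad h=e^{-pk^3},
\end{equation}
and let $r_0(x)=r_*(x)+\veps x^{\sigma-2}$ for $0\le x\le h$.

We consider Cauchy data $u_0(t),u_1(t)$ on the line $x=0$. They are assumed to be real on $\RR$, holomorphic for $|\operatorname{Im}t|<\nu$, and bounded there by $C_1\varpi(t)$. Here $\varpi(t)=e^{-a|\bar x-c\operatorname{Re}t|}$ with arbitrary $\bar x\in\RR$ and $|c|<1$.

The next lemma says that, seen from outside the layer, a suitable perturbation $g_j$ of $r_0$ acts like the point nonlinearity $\delta(x)u^{2j+3}$.

\begin{lemma}\label{layers}
For all large $k$ there are real $g_0,\dots,g_k\in C_c^\infty(0,h)$ with $\|g_j\|_{C^m}\le e^{k^6}$ such that the following holds for all data as above. The solution $U$ in the medium $(\rho,r_0)$ with $(U,\partial_xU)|_{x=0}=(u_0,u_1)$ exists on $[0,h]\times\RR$, and $|U|\le C\varpi$. The solution $Q_j$ of
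\begin{equation}\label{Qeq}
LQ_j-3r_0U^2Q_j=g_jU^3,\qquad Q_j=\partial_xQ_j=0\ \text{ at }x=h,
\end{equation}
satisfies $|Q_j|+|\nabla Q_j|\le Ce^{k^6}\varpi$ and
\begin{equation}\label{Qdata}
|Q_j|+|\partial_tQ_j|+|\partial_xQ_j-u_0^{2j+3}|\le e^{-k^2}\varpi\quad\text{at }x=0 .
\end{equation}
The constant $C$ is independent of $k$ and of the data.
\end{lemma}

\begin{proof}
\emph{Step 1: a holomorphic problem.} For small complex parameters $x$ and $X$, consider on $0\le\theta\le1$ the equations
\begin{align}
W_{\theta\theta}-x^2W_{tt}&=x^2(\rho W-r_*W^3)-X\theta^{\sigma-2}W^3,\label{Weq}\\
q_{\theta\theta}-x^2q_{tt}&=x^2(\rho-3r_*W^2)q-3X\theta^{\sigma-2}W^2q,\label{qeq}
\end{align}
with $\rho$ and $r_*$ evaluated at $\theta x$, and with
\[
(W,W_\theta)|_{\theta=0}=(u_0,xu_1),\qquad(q,q_\theta)|_{\theta=1}=(0,W^3|_{\theta=1}).
\]
For functions holomorphic in $t$, the solution of $F_{\theta\theta}-x^2F_{tt}=G$ with data $(F_0,F_1)$ at $\theta=0$ is
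\begin{multline*}
F(\theta,t)=\frac{F_0(t+\theta x)+F_0(t-\theta x)}2+\frac\theta2\int_{-1}^1F_1(t+\lambda\theta x)\,d\lambda\\
+\int_0^\theta\frac{\theta-\theta'}2\int_{-1}^1G\big(\theta',t+\lambda(\theta-\theta')x\big)\,d\lambda\,d\theta'.
\end{multline*}
Let $|x|,|X|<x_1$, where $x_1<\nu/4$ is small. The right sides of \eqref{Weq} and \eqref{qeq} have Lipschitz constants $O(x_1)$ on bounded sets. The contraction principle in the norm $\sup|\cdot|/\varpi$ therefore gives $W$ on $|\operatorname{Im}t|+\theta x_1<\nu$, and then $q$ on $|\operatorname{Im}t|+(1-\theta)x_1<\nu/2$.

For $|\operatorname{Im}t|<\nu/4$, the functions $W$, $q$ and $q_\theta$ are holomorphic in $(x,X,t)$ and bounded by $C\varpi$. Neither $x_1$ nor $C$ depends on $k$. We define
\[
Z(x,X;t)=(xq,\,q_\theta)|_{\theta=0}.
\]

For $0<x\le h$ and $X=\veps x^\sigma$ we have $W(\theta,t)=U(\theta x,t)$. Differentiating twice in $x'$ shows that the solution of \eqref{Qeq} is
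\[
Q_j(x',t)=\int_{x'}^hg_j(x)\,x\,q\Big(\frac{x'}x,t;\,x,\veps x^\sigma\Big)\,dx .
\]
Hence $|Q_j|+|\nabla Q_j|\le C\|g_j\|_\infty\varpi$, and
\begin{equation}\label{QZ}
(Q_j,\partial_xQ_j)(0,t)=\int_0^hg_j(x)Z(x,\veps x^\sigma;t)\,dx .
\end{equation}

\emph{Step 2: the value at $x=0$.} For $x=0$, equation \eqref{Weq} is an ordinary differential equation. Its solution is $W=u_0\Phi(-Xu_0^2\theta^\sigma)$, where $\Phi(\zeta)=\sum\Phi_j\zeta^j$ is determined by
\[
\Phi_0=1,\qquad j\sigma(j\sigma-1)\Phi_j=(\Phi^3)_{j-1}.
\]
Subscripts denote Taylor coefficients. All $\Phi_j$ are positive, and so $\Phi_j\ge(\sigma^jj!)^{-2}$.

The function $\psi=\partial W/\partial u_0$ solves \eqref{qeq} with $\psi=1$ and $\psi_\theta=0$ at $\theta=0$. The Wronskian of $q$ and $\psi$ is constant, so $q_\theta|_{\theta=0}=(W^3\psi)|_{\theta=1}=\frac14\partial_{u_0}W^4|_{\theta=1}$. Therefore
\begin{equation}\label{Z0}
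Z(0,X;t)=\Big(0,\ \sum_{j\ge0}c_j(-X)^ju_0(t)^{2j+3}\Big),
\end{equation}
where $c_j=(1+j/2)(\Phi^4)_j\ge(\sigma^jj!)^{-2}$.

\emph{Step 3: extracting one coefficient.} The number $p\sigma$ is an integer congruent to $1$ modulo $p$. For large $k$, the function $\mathcal Z(y)=Z(y^p,\veps y^{p\sigma};t)$ is holomorphic for $|y|<1/2$ and bounded by $C\varpi$.

Fix $j\le k$ and put $n=jp\sigma\le Ck^2$. A monomial $x^\alpha X^{j'}$ contributes to the coefficient of $y^n$ only if $\alpha p=(j-j')p\sigma$. This forces $0\le j-j'\le k$ and $p\mid j-j'$, so $j'=j$ and $\alpha=0$. By \eqref{Z0},
\[
\mathcal Z^{(n)}(0)/n!=\big(0,\ c_j(-\veps)^ju_0^{2j+3}\big).
\]
Choose $\phi\in C_c^\infty(1/2,1)$ with $\phi\ge0$, $\int\phi=1$ and $|\phi^{(i)}|\le C^{i+1}(i!)^2$. Put $\delta=e^{-k^3}$, so that $h=\delta^p$. Define $g_j$ by
\[
g_j(x)\,dx=\frac{(-1)^n}{c_j(-\veps)^j\,n!}\,\partial_y^n\big[\delta^{-1}\phi(y/\delta)\big]\,dy,\qquad x=y^p .
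\]
After $n$ integrations by parts, the right side of \eqref{QZ} is an average of $\mathcal Z^{(n)}(y)/(c_j(-\veps)^jn!)$ over $0<y<\delta$. By Cauchy's estimates, it differs from $(0,u_0^{2j+3})$ by at most
\[
C(n+1)4^{n+1}\delta\,(c_j\veps^j)^{-1}\varpi\le e^{Ck^2-k^3}\varpi .
\]
This holds for $|\operatorname{Im}t|<\nu/4$, so it also controls $\partial_tQ_j(0,t)$ for real $t$. This proves \eqref{Qdata}.

It remains to bound $\|g_j\|_{C^m}$. The powers of $\delta^{-1}$ contribute at most $e^{Ck^5}$, the change of variables at most $e^{Ck^4}$, and all other factors at most $e^{Ck^3}$. The product is less than $e^{k^6}$ for large $k$.
\end{proof}

\section{End of the proof of Theorem \ref{thm1}}\label{s6}

\begin{prop}\label{key}
Fix a type $(M,a,I,x_0,\tau_0,J)$, an integer $m\ge0$ and $\veps_0\in(0,1]$. Let $\rho$ and $r_*$ be bounded, $\Gamma$-invariant and analytic near $x_0$, with $\inf\rho>0$. Then there is $g\in C^m_\Gamma$ with $\|g\|_{C^m}<\veps_0$ such that the medium $(\rho,r_*+g)$ has no solution of this type.
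\end{prop}

\begin{proof}
Suppose not. Let $D$ be a large integer, and put
\[
k=D^4,\qquad Y=D^{30},\qquad\eta=e^{-Y},\qquad K=K(Y).
\]
All constants below are independent of $D$. For $\kappa\in\RR^D$ we write $|\kappa|=\max_i|\kappa_i|$.

\emph{Step 1: a family of media.} Choose $\delta_0\in(0,1)$ so that the intervals of radius $\delta_0$ around the points $\gamma x_0$, $\gamma\in\Gamma$, are disjoint and avoid $\pi\ZZ$. On each of them use the coordinate $x'$ defined by $x=\gamma(x_0+x')$. With $h$ and $\sigma$ as in \eqref{layer}, we call $0\le x'\le h$ a \emph{layer} and $-\delta_0\le x'\le0$ a \emph{collar}. Let $\cC$ be the union of the collars.

Fix $\chi\in C_c^\infty(-\delta_0,\delta_0)$ equal to $1$ near $0$. Put
\[
r_0=r_*+\veps\chi(x')(x')_+^{\sigma-2}
\]
on these intervals, and $r_0=r_*$ elsewhere. Since $m+1\le\sigma-2\le m+2$, we can fix $\veps\in(0,1]$, independently of $D$, so that $\|r_0-r_*\|_{C^m}\le\veps_0/2$.

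Divide $J$ into $D$ equal intervals. Let $\varphi_i$ be the tent function of height $1$ on the $i$th interval, extended as an odd function that vanishes outside this interval and its reflection. The even function $\varphi_i(y)/y^3$ has Lipschitz constant at most $CD$.

By Jackson's theorem, a function on $[-M,M]$ with Lipschitz constant $\Lambda$ lies within $C\Lambda/k$ of a polynomial of degree $2k$, which can be taken even if the function is even. Hence there are real numbers $p_{ij}$ with
\begin{equation}\label{jackson}
\Big|\varphi_i(y)-\sum_{j=0}^kp_{ij}y^{2j+3}\Big|\le D^{-2}|y|^3\quad\text{on }[-M,M],\qquad|p_{ij}|\le C^k .
\end{equation}
The second bound holds because the approximating polynomials are uniformly bounded on $[-1,1]$.

Take the functions $g_j$ of Lemma \ref{layers}, with $\nu$ and $C_1$ given by Lemma \ref{analytic}. Define the $\Gamma$-invariant function $G_\kappa=\sum_{i,j}\kappa_ip_{ij}g_j(x')$, supported in the layers. Put $\lambda=\eta^{1.01}$. Since $k^6=D^{24}=o(Y)$, we have $\|G_\kappa\|_{C^m}\le\eta$ for $|\kappa|\le\lambda$.

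Let $s$ run through the grid $\eta^{1/10}\ZZ^D\cap[0,1]^D$, and put $r_s=r_0+G_{\lambda s}$. The grid has at least $\exp(Y^{31/30}/10)$ points. By assumption, each medium $(\rho,r_s)$ has a solution $u_s$ of the given type.

\emph{Step 2: correctors.} Divide the grid into cells by Proposition \ref{entropy}. In each cell choose a reference solution $u^0$, define $\xi$ by its speed, and put $V=3r_0(u^0)^2$.

At each point $\gamma x_0$ apply Lemma \ref{layers} to the Cauchy data of $u^0$, in the coordinate $x'$. This is possible because the medium is $\Gamma$-invariant. In the layer, $U$ and $u^0$ have the same data and their media differ by at most $\eta$. Gronwall's inequality in $x'$ gives
\begin{equation}\label{Uu}
|U-u^0|\le C\eta e^{-a|\xi|}.
\end{equation}

In the layer put $Q_\kappa=\sum_{i,j}\kappa_ip_{ij}Q_j$. Let $q_0^\gamma(t)$ and $q_1^\gamma(t)$ be the values of $Q_\kappa$ and $\partial_{x'}Q_\kappa$ at $x'=0$, and let $\varphi_\kappa=\sum_i\kappa_i\varphi_i$. By \eqref{Qdata} and \eqref{jackson},
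\begin{equation}\label{signal}
|q_0^\gamma|+|\partial_tq_0^\gamma|+|q_1^\gamma-\varphi_\kappa(u^0(\gamma x_0,t))|\le C\frac{|\kappa|}De^{-a|\gamma x_0-ct|}.
\end{equation}
The $\varphi_i$ have disjoint interiors of support, which stay away from $0$. Hence $|\varphi_\kappa(y)|\le C|\kappa||y|$.

In the adjacent collar, let $Q_\kappa$ be $\chi(x')$ times the solution of $\Box Q=0$ with data $(q_0^\gamma,q_1^\gamma)$ at $x'=0$. Elsewhere put $Q_\kappa=0$. Then $Q_\kappa\in C^1(\RR^2)$ depends linearly on $\kappa$. D'Alembert's formula and \eqref{signal} give
\begin{equation}\label{collar}
|Q_\kappa|+|\nabla Q_\kappa|+|\Box Q_\kappa|\le C|\kappa|e^{-a|\xi|}\quad\text{in the collars}.
\end{equation}
For $|\kappa|\le\lambda$, Lemma \ref{layers} and \eqref{Uu} give in the layers
\begin{equation}\label{inlayer}
|Q_\kappa|+|\nabla Q_\kappa|\le\eta e^{-a|\xi|},\qquad
LQ_\kappa-VQ_\kappa=G_\kappa(u^0)^3+O(\eta^2e^{-a|\xi|}).
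\end{equation}

\emph{Step 3: two media with almost the same solution.} For each cell let $\ell_j$ be the functionals of Proposition \ref{linear} for $V$, $K$ and $t_0=0$. Subdivide the cell by recording the bounded numbers $\ell_j(u_s-Q_{\lambda s})$ with precision $\eta^2$. The total number of pieces is at most
\[
\exp\big(Y^{1.03}+CYK^{0.02}\big)\le\exp(2Y^{1.03}).
\]
Since $1.03<31/30$, some piece contains two grid points $s\ne s'$. Put
\[
\kappa=\lambda(s-s'),\qquad w=u_s-u_{s'},\qquad z=w-Q_\kappa .
\]
Then $\eta^{1.11}\le|\kappa|\le\lambda$ and $|\ell_j(z)|\le\eta^2$.

For $|t|\le K$, both $u_s$ and $u_{s'}$ are within $\eta^{3/4}$ of $u^0$. Moreover, these three functions and their gradients are $O(e^{-a|\xi|})$. Subtracting the equations gives
\[
Lw=Vw+G_\kappa(u^0)^3+O(\eta^{3/2}e^{-a|\xi|}).
\]
Together with \eqref{inlayer}, this yields
\begin{equation}\label{zeq}
\Box z+\mathbf 1_\cC\Box Q_\kappa=(V-\rho)(z+\mathbf 1_\cC Q_\kappa)+O(\eta^{3/2}e^{-a|\xi|}).
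\end{equation}
By \eqref{collar}, Proposition \ref{linear} applies to $z$ with $A\le C|\kappa|$ and $B\le C$. By \eqref{Ky} we have $E\le C|\kappa|$, so
\begin{equation}\label{zbound}
|z|+|\nabla z|\le C|\kappa|e^{6|t|^\beta-a|\xi|/12},\qquad|t|\le K/4 .
\end{equation}

\emph{Step 4: the signal cannot be cancelled.} Let $|\tau|\le\tau_0$. We integrate \eqref{zeq} with respect to $x$ along the characteristic segment
\[
t=\tau+x-x_0,\qquad|x|\le\pi\lfloor K/(8\pi)\rfloor .
\]
It lies in $|t|\le K/4$, its ends are outside the collars, and $|\xi|\ge(1-|c|)|x|-C$ on it.

By \eqref{char} and the bound $|\nabla z|\le Ce^{-a|\xi|}$, the integral of $\Box z$ is $O(e^{-K/C})=O(\eta^2)$.

By \eqref{char} again, the integral of $\Box Q_\kappa$ across the collar at $\gamma x_0$ equals $\pm\partial_tq_0^\gamma-q_1^\gamma$, evaluated at $t=\tau+\gamma x_0-x_0$. The sign is the orientation of $\gamma$. We sum over $\gamma$ and use \eqref{signal}. By \eqref{type2}, the term $\varphi_\kappa(u^0)$ vanishes unless $\gamma=\mathrm{id}$. The collars therefore contribute $-\varphi_\kappa(u^0(x_0,\tau))+O(|\kappa|/D)$.

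Let $\mathcal R(\tau)$ be the integral of $(V-\rho)(z+\mathbf 1_\cC Q_\kappa)$. The functions $\rho$ and $\mathbf 1_\cC$ do not depend on $t$, and $\partial_tV$ is bounded. So \eqref{collar} and \eqref{zbound} give $|\mathcal R'(\tau)|\le C|\kappa|$. Since $\eta^{3/2}\le|\kappa|/D$, we arrive at
\begin{equation}\label{final}
\varphi_\kappa(u^0(x_0,\tau))=-\mathcal R(\tau)+O(|\kappa|/D),\qquad|\tau|\le\tau_0 .
\end{equation}

Choose $i$ with $|\kappa_i|=|\kappa|$. By \eqref{type1}, there are $\tau,\tau'\in[-\tau_0,\tau_0]$ at which $u^0(x_0,\cdot)$ equals the midpoint and an endpoint of the $i$th subinterval of $J$, and $|\tau-\tau'|\le C/D$. The left side of \eqref{final} equals $\kappa_i$ at $\tau$ and $0$ at $\tau'$. Hence $|\kappa|\le C|\kappa|/D$, which is impossible for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with (ii). Fix a type such that $\rho$ and $r_*$ are analytic near $x_0$. Let $\mathcal M$ be the set of $g\in C^m_\Gamma$ for which $(\rho,r_*+g)$ has a solution of this type. By Lemma \ref{types}(b), $\mathcal M$ is closed.

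Suppose that $\mathcal M$ has an interior point. Then there are a $\Gamma$-invariant trigonometric polynomial $g^0$, a finite $m'\le m$ and $\veps_0\in(0,1]$ such that $g^0+g\in\mathcal M$ for all $g\in C^\infty_\Gamma$ with $\|g\|_{C^{m'}}<\veps_0$. By mollification and Lemma \ref{types}(b), the medium $(\rho,r_*+g^0+g)$ has a solution of this type for every $g\in C^{m'}_\Gamma$ with $\|g\|_{C^{m'}}<\veps_0$. This contradicts Proposition \ref{key}, applied to $r_*+g^0$.

Thus $\mathcal M$ is nowhere dense. There are countably many types. By Lemma \ref{types}(a), the complement of the union of the sets $\mathcal M$ is the required residual set.

For (i), the set of pairs $(\rho,r)$ that have a solution of a given type is again closed. If it had an interior point, it would have one consisting of two trigonometric polynomials. Keeping $\rho$ fixed and varying $r$ then gives the same contradiction.

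Finally, a function that is independent of $t$ and satisfies \eqref{loc} with $c\ne0$ vanishes, as one sees by letting $t\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s7}

Suppose that (i) fails. Then for all large $n$ there is a solution $u_n$ on $[-n,n]^2$ with $|u_n|\le Me^{-a|x-c^{(n)}t|}+1/n$ and $c_1\le|c^{(n)}|\le c_2$, such that $|u_n|>\delta$ somewhere in $[-1/\delta,1/\delta]^2$. We may assume that $c^{(n)}\to c\ne0$.

Let $\mathbf e_\pm=(\pm1,1)$, $|s|\le1$ and $S>0$. The functions $\Box u_n$ are uniformly bounded. Integrating over a characteristic parallelogram gives
\[
|u_n(P+s\mathbf e_\pm)-u_n(P)|\le|u_n(P+s\mathbf e_\pm+S\mathbf e_\mp)|+|u_n(P+S\mathbf e_\mp)|+C|s|S .
\]
For $P$ in a compact set and $n$ large, the right side is at most $Ce^{-a(1-c_2)S}+2/n+C|s|S$. Taking $S$ large and then $s$ small shows that $(u_n)$ is locally equicontinuous. A subsequence therefore converges locally uniformly to a nonzero localized solution with speed $c\ne0$. This contradicts the conclusion of Theorem \ref{thm1} and proves (i).

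For (ii), consider the translates
\[
u\big(x+2\pi n\operatorname{sgn}c,\ t+2\pi n/|c|\big),\qquad n\in\NN .
\]
They solve \eqref{model} and have the same variable $\xi=x-ct$. For every $\delta>0$ they satisfy the hypothesis of (i) once $n$ is large. Hence they tend to zero locally uniformly, which is the assertion. \qed

\end{document}
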